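# A Harish-Chandra isomorphism for spherical complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhiezer and Heinzner proved that the invariant differential operators on a spherical Stein space commute, and asked whether this holds on every spherical complex space. We prove that it does. In fact, the invariant operators on any equivariant line bundle form a polynomial ring, the ring of invariants of a finite reflection group. Only an action of the Lie algebra is required. The main step extends Knop's Harish-Chandra isomorphism to non-algebraic spherical subalgebras with arbitrary characters. We also show that the converse, which holds for Stein manifolds, fails for quasi-affine homogeneous spaces.

## 1. Introduction

Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$. Fix a Borel subgroup $B$ and put $\mathfrak u=[\mathfrak b,\mathfrak b]$ and $\mathfrak t=\mathfrak b/\mathfrak u$. The Weyl group $W$ acts on $\mathfrak t^*$ linearly, and also by the dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $U=\bigcup U_k$ be the enveloping algebra of $\mathfrak g$, and let $Z$ be its centre.

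A *$\mathfrak g$-space* is an irreducible reduced complex space $X$ with a Lie homomorphism from $\mathfrak g$ to its holomorphic vector fields. Following [AH], $X$ is *spherical* if it is normal and satisfies

**(a)** the fields from $\mathfrak b$ span $T_xX$ at some (necessarily smooth) point $x$.

A *$\mathfrak g$-line bundle* is a holomorphic line bundle $\mathcal L$ with an action of $\mathfrak g$ on its sheaf of sections satisfying the Leibniz rule. We write $\mathcal D(X,\mathcal L)^{\mathfrak g}$ for the algebra of holomorphic differential operators on $\mathcal L$ that commute with $\mathfrak g$, omitting $\mathcal L$ when $\mathcal L=\mathcal O_X$. An action of a connected real form $K$ of $G$ by holomorphic maps gives a $\mathfrak g$-action, and $K$-invariance is then the same as $\mathfrak g$-invariance.

### Previous results

* Knop [K2] proved that the invariant differential operators on a spherical *algebraic* $G$-variety form a polynomial ring, described by a Harish-Chandra isomorphism.
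* For compact $K$, Akhiezer and Heinzner [AH, Theorem 3] proved that $\mathcal D(X)^K$ is commutative if $X$ is a spherical *Stein* space. For manifolds, see also [FT]. They proved the converse for Stein manifolds, and asked whether $\mathcal D(X)^K$ is commutative for all spherical complex $K$-spaces.
* Kostant [Kos] proved that the algebra attached to a maximal unipotent subgroup with a nondegenerate character is $Z$.

Spherical Stein spaces are domains in affine spherical varieties [AH, Theorem 2]. General spherical spaces need not be algebraic; see [Ak, §3] for compact examples. They need not even be locally isomorphic to an algebraic $G$-variety, as the example in §6 shows. To my knowledge the question of [AH] has remained open.

### New results

Call a subalgebra $\mathfrak h\subset\mathfrak g$ *spherical* if $\mathfrak h+\mathfrak b=\mathfrak g$. We do not assume that it is the Lie algebra of an algebraic subgroup. For a character $\chi:\mathfrak h\to\mathbb C$, put
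$$\mathfrak h^\chi=\{\eta-\chi(\eta):\eta\in\mathfrak h\}\subset U,\qquad A(\mathfrak h,\chi)=(U/\mathfrak h^\chi U)^{\operatorname{ad}\mathfrak h},$$
$$\mathfrak a^*_\chi=\{\lambda\in\mathfrak t^*:\lambda|_{\mathfrak b\cap\mathfrak h}=\chi|_{\mathfrak b\cap\mathfrak h}\},\qquad \mathfrak a^*=\mathfrak a_0^*,\qquad r=\dim\mathfrak a^*.$$
We will see that the affine space $\mathfrak a_\chi^*$ is nonempty, so it has dimension $r$.

If $x\in X$ is as in (a), the isotropy algebra $\mathfrak h$ of $x$ is spherical. It acts on the fibre of $\mathcal L$ at $x$ by a character $\chi$.

**Theorem A.** *Let $X$ be a $\mathfrak g$-space satisfying (a), and let $\mathcal L$ be a $\mathfrak g$-line bundle.*

1. *The algebra $\mathcal D(X,\mathcal L)^{\mathfrak g}$ is a commutative domain and a finite $Z$-module.*
2. *If $X$ is normal, then*
$$\mathcal D(X,\mathcal L)^{\mathfrak g}\cong A(\mathfrak h,\chi)\cong\mathbb C[\mathfrak a_\chi^*]^\Gamma$$
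*for a finite group $\Gamma$ generated by reflections. In particular, it is a polynomial ring in $r$ variables.*
3. *If $X$ is normal, every invariant operator on a nonempty connected open subset extends uniquely to an invariant operator on $X$.*

This answers the question of [AH]. Compared with [AH], the Stein and compactness hypotheses are removed, line bundles are allowed, and the algebra is determined. The algebraic core is the following theorem.

**Theorem B.** *For every spherical subalgebra $\mathfrak h$ and every character $\chi$ of $\mathfrak h$, there is an algebra isomorphism*
$$\gamma:A(\mathfrak h,\chi)\to\mathbb C[\mathfrak a^*_\chi]^\Gamma .$$
*Here $\Gamma$ is a finite group generated by reflections of $\mathfrak a_\chi^*$, and its elements are induced by the dot action of elements of $W$. On $Z$, the map $\gamma$ is the Harish-Chandra homomorphism followed by restriction. If $\chi=0$, then $\operatorname{gr}A(\mathfrak h,0)=\mathbb C[\mathfrak h^\perp]^{\mathfrak h}$.*

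There are two counterexamples in [AH] to the converse beyond Stein manifolds. One has only constant holomorphic functions, and the other has no open orbit. The next result shows that excluding both defects is not enough.

**Theorem C.** *For $G=SL_2^{25}\times\mathbb C^*$ there is a quasi-affine homogeneous $G$-variety $X$ that is not spherical, although $\mathcal D(\Omega)^{\mathfrak g}\cong Z$ for every nonempty connected open $\Omega\subset X$.*

Sections 2 and 4 adapt Knop's moment map method [K1, K2] to non-algebraic subalgebras, including his use of Panyushev's argument and of Kollár's theorem. The main additional ingredients are the comparison of $\mathfrak h$ with its normalizer (Lemma 1), an extension lemma valid for arbitrary degenerations of the vector fields (Lemma 6), and the specialization argument in §5.

### Results used

We use equivariant resolution of singularities and the following facts. Let $\mathcal B$ be the flag variety and $\kappa:\mathfrak g^*\to\mathfrak t^*/W$ the Chevalley map.

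**(F1)** An algebraic subgroup of $G$ with an open orbit on $\mathcal B$ has finitely many orbits there [Br, Vi].

**(F2)** Each fibre of $\kappa$ is a finite union of orbits. The fibre of the Springer map $T^*\mathcal B\to\kappa^{-1}(0)$ over a point of an orbit $O$ has dimension $\dim\mathcal B-\frac12\dim O$ [CG, Chapter 3].

**(F3)** Let $N\subset G$ be algebraic with $BN$ open, and let $P=\{p\in G:pBN=BN\}$. There is $\theta\in\mathfrak g^*$ whose restrictions to $\mathfrak p$ and $\mathfrak n$ are differentials of characters of $P$ and $N$, and whose stabilizer $L$ is a Levi subgroup of $P$ with $[L,L]\subset P\cap N\subset L$. One takes $\theta=df_1$, where $f$ is an equation of $G\setminus BN$ with $f(1)=1$. This is the local structure theorem [BLV, §3].

**(F4)** A normal variety that has a resolution with trivial canonical bundle has rational singularities, by [GR]. If a finitely generated $\mathbb C$-algebra has rational singularities, so does any finitely generated subalgebra that is a direct summand as a module over itself [Bo].

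**(F5)** Let $p:E\to\Sigma$ be a projective surjection of quasi-projective varieties, where $E$ is smooth and $\Sigma$ has rational singularities. If the general fibre $F$ is connected and $H^i(F,\mathcal O)=0$ for $i>0$, then $R^ip_*\mathcal O_E=0$ for $i>0$. For projective varieties this is [Kol, Theorem 7.1]. The stated case follows by applying that theorem to a morphism between smooth projective birational models.

## 2. Classical invariants

Fix a spherical subalgebra $\mathfrak h$. Its normalizer $N=N_G(\mathfrak h)$ is algebraic, and $BN$ is open. Put
$$V=\mathfrak h^\perp\subset\mathfrak g^*,\qquad \mathfrak s=(\mathfrak h+\mathfrak u)^\perp,\qquad m=\dim V-r.$$
Restriction to $\mathfrak b$ identifies $\mathfrak s$ with $\mathfrak a^*$.

Take $P,L,\theta$ from (F3), and let $P_u$ be the unipotent radical of $P$. Since $\mathfrak n=\mathfrak h+(\mathfrak n\cap\mathfrak b)$, the Lie algebra $\mathfrak n/\mathfrak h$ is solvable. Hence $[\mathfrak l,\mathfrak l]\subset\mathfrak h$, and
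$$\mathfrak u\cap\mathfrak h=\mathfrak u\cap\mathfrak l\subset[\mathfrak h,\mathfrak h],\qquad [\mathfrak p,\mathfrak p]\subset\mathfrak h+\mathfrak u,\qquad m=\dim\mathfrak u/(\mathfrak u\cap\mathfrak h)=\dim P_u.\tag{1}$$
In particular, every character $\chi$ vanishes on $\mathfrak u\cap\mathfrak h$, so $\mathfrak a^*_\chi\neq\emptyset$.

We will also use the graph
$$\mathfrak h[\chi]=\{\eta-\chi(\eta)z:\eta\in\mathfrak h\}\subset\mathfrak g\oplus\mathbb Cz=\operatorname{Lie}(G\times\mathbb C^*).$$
It is a spherical subalgebra, with invariants $r+1$ and $m$ in place of $r$ and $m$.

For $y\in\mathcal B$, let $\mathfrak a_y^*\subset\mathfrak t^*$ be the annihilator of the image of $\mathfrak h\cap\mathfrak b_y$ under the canonical map $\mathfrak b_y\to\mathfrak t$. It depends only on the $N$-orbit of $y$.

**Lemma 1.** *For each $y\in\mathcal B$ we have $\mathfrak h\cdot y=\mathfrak n\cdot y$ in $T_y\mathcal B$, and $\mathfrak a_y^*\subset w\mathfrak a^*$ for some $w\in W$.*

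*Proof.* We use descending induction on the dimension of $C=N^\circ y$, by means of minimal parabolics as in [K3]. Both claims are clear on the open orbit.

Let $C$ be non-open. For some simple root $\alpha$, the $\mathbb P^1$-fibration $\pi:\mathcal B\to G/P_\alpha$ has finite fibres on $C$. Otherwise $\overline C$ would be saturated for all these fibrations and would equal $\mathcal B$. By homogeneity, $C\to\pi(C)$ is étale.

By (F1), $\pi^{-1}\pi(C)$ contains a dense orbit $C'$. It has dimension $\dim C+1$ and maps onto $\pi(C)$. Choose $y'\in C'$ with $\pi(y')=\pi(y)$. By induction $\mathfrak h$ spans $T_{y'}C'$, hence $T_{\pi(y)}\pi(C)$, and hence $T_yC$.

An element of $\mathfrak h\cap\mathfrak b_{y'}$ vanishes at $\pi(y)$, so by étaleness it vanishes at $y$. Thus $\mathfrak h\cap\mathfrak b_{y'}\subset\mathfrak h\cap\mathfrak b_y$. The two canonical maps $\mathfrak b_y\cap\mathfrak b_{y'}\to\mathfrak t$ differ by $s_\alpha$. Therefore $s_\alpha\mathfrak a_y^*\subset\mathfrak a_{y'}^*$. ∎

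**Lemma 2.** *The set $\kappa(V)$ equals $\kappa(\mathfrak s)$ and has dimension $r$. The set $V\cap\kappa^{-1}(0)$ has dimension $m$. Every $\xi\in V$ satisfies $\dim G\xi\le2m$. For general $\xi\in V$ we have $\dim G\xi=2m$ and $\dim\mathfrak h\xi=m$.*

*Proof.* Each $\xi\in V$ vanishes on $[\mathfrak b_y,\mathfrak b_y]$ for some $y$, and $\kappa(\xi)$ is the class of $\xi|_{\mathfrak b_y}\in\mathfrak a_y^*$. So Lemma 1 gives the first assertion.

Let $2m'$ be the largest dimension of an orbit meeting $V$. By Lemma 1, the preimage of $V$ in $T^*\mathcal B$ is the union of the conormal bundles of the finitely many $N^\circ$-orbits. It therefore has dimension $\dim\mathcal B$. By (F2), $\dim(O\cap V)\le\frac12\dim O$ for every nilpotent orbit $O$. Together with the fibre dimension theorem for $\kappa|_V$, this gives
$$m\le\dim\bigl(V\cap\kappa^{-1}(0)\bigr)\le m'.$$

Now let $\xi\in V$ be general. In the symplectic space $\mathfrak g\xi$, the orthogonal complement of $\mathfrak h\xi$ is $V\cap\mathfrak g\xi$. Since $\mathfrak h\xi\subset V$, the space $\mathfrak h\xi$ is isotropic. Also, $V\cap\mathfrak g\xi$ lies in the kernel of $d_\xi(\kappa|_V)$, which has dimension $m$. Hence
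$$m\ge2m'-\dim\mathfrak h\xi\ge m'.$$
So all the displayed inequalities are equalities. ∎

**Lemma 3.** *Let $W$ act on $\mathfrak t^*$ linearly or by the dot action. Let $F\subset\mathfrak t^*$ be an affine subspace, and let $W_F$ be the group induced on $F$ by its stabilizer. Every normal algebra $C$ with $\mathbb C[\mathfrak t^*]^W|_F\subset C\subset\mathbb C[F]$ equals $\mathbb C[F]^\Gamma$ for a subgroup $\Gamma\subset W_F$.*

*Proof.* For general $\lambda\in F$ we have $W\lambda\cap F=W_F\lambda$. So the restricted invariants generate the field $\mathbb C(F)^{W_F}$. Galois theory gives $\operatorname{Frac}C=\mathbb C(F)^\Gamma$. The claim follows because $C$ is normal and $\mathbb C[F]$ is integral over it. ∎

Put $R=\mathbb C[V]^{\mathfrak h}$, and let $R_0\subset R$ be the image of $\mathbb C[\mathfrak g^*]^G$.

**Proposition 4.** *The algebra $R$ is finite over $R_0$, and $N$ acts trivially on it. Restriction to $\mathfrak s$ gives an isomorphism $R\cong\mathbb C[\mathfrak a^*]^{W_{\mathfrak h}}$, where $W_{\mathfrak h}$ is a finite group generated by reflections of order two.*

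*Proof.* **Finiteness.** By Lemma 2, $R_0$ has transcendence degree $r$ and $R$ has transcendence degree at most $r$. Being a common kernel of derivations, $R$ is algebraically closed in $\mathbb C[V]$. In particular it is normal.

Let $R_1\subset R_0$ be generated by a homogeneous system of parameters. By Lemma 2 these parameters form a regular sequence in $\mathbb C[V]$, so $\mathbb C[V]$ is free over $R_1$. The submodule $R$ has finite rank, because an algebraic subextension of a finitely generated field extension is finite. A submodule of finite rank in a free module lies in the span of finitely many basis vectors. Hence $R$ is finite over $R_1$. By flatness over $R_1$, all fibres of $q:V\to\operatorname{Spec}R$ have dimension at most $m$.

**Restriction.** Restriction to $\mathfrak s$ is injective on $R_0$ by Lemma 2. It is therefore injective on the domain $R$, which is integral over $R_0$. Lemma 3 gives $R\cong\mathbb C[\mathfrak a^*]^{W_{\mathfrak h}}$ for a subquotient $W_{\mathfrak h}$ of $W$.

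**The normalizer.** The group $N$ fixes $R_0$, so its orbits in $R$ are finite and $N^\circ$ acts trivially. The open $N$-orbit in $\mathcal B$ is irreducible, so $N=N^\circ(N\cap B)$. Finally, $N\cap B$ acts trivially on $\mathfrak s\cong\mathfrak a^*$, and hence on $R$.

**Reflections.** Let $W'\subset W_{\mathfrak h}$ be generated by the pseudo-reflections. The finite map $\mathfrak a^*/W'\to\operatorname{Spec}R$ is étale over an open set $\Omega$ whose complement has codimension at least two. By the bound on the fibres of $q$, the complement of $q^{-1}(\Omega)$ in the vector space $V$ also has codimension at least two. So $q^{-1}(\Omega)$ is simply connected, and $q$ lifts over it to $\mathfrak a^*/W'$.

The lift gives an $R$-algebra map $\mathbb C[\mathfrak a^*]^{W'}\to\mathbb C[V]$. By integrality it is injective and has image in $R$. Thus $W'=W_{\mathfrak h}$.

Elements of $\mathfrak n$ define linear functions in $R$. Their common zero set in $\mathfrak a^*$ is the annihilator $F\subset\mathfrak t^*$ of $\mathfrak n\cap\mathfrak b$. This subspace is defined over $\mathbb Q$, because $N\cap B$ is algebraic. The group $W_{\mathfrak h}$ preserves $F$ and acts trivially on $\mathfrak a^*/F$. Its elements therefore have rational determinant, so its pseudo-reflections have order two. ∎

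## 3. Commutativity and extension

For any subalgebra $\mathfrak h$ with a character $\chi$, put $M=U/\mathfrak h^\chi U$. By the Poincaré–Birkhoff–Witt theorem (PBW), $\operatorname{gr}M=S(\mathfrak g/\mathfrak h)$. An element $a\in M$ is $\operatorname{ad}\mathfrak h$-invariant exactly when $a\mathfrak h^\chi=0$. Thus $A=A(\mathfrak h,\chi)$ inherits a product from $U$, and it acts on the right $U$-module $M$ by left multiplication.

Let $\mathfrak h$ be spherical again. By PBW, $M=U(\mathfrak b)/(\mathfrak b\cap\mathfrak h)^\chi U(\mathfrak b)$ as filtered right $U(\mathfrak b)$-modules. We obtain a quotient map
$$\gamma:M\to M/M\mathfrak u=\mathbb C[\mathfrak a_\chi^*].$$
Its associated graded map is the restriction $\mathbb C[V]\to\mathbb C[\mathfrak s]$. On $Z$ it is the Harish-Chandra isomorphism onto the dot-invariants in $\mathbb C[\mathfrak t^*]$, followed by restriction.

**Lemma 5.** *The map $\gamma|_A$ is an injective algebra homomorphism, so $A$ is a commutative domain. It is finite over $Z$. The stabilizer $N_\chi$ of $\chi$ in $N$ acts trivially on $A$.*

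*Proof.* Left multiplication by $a\in A$ induces an $S(\mathfrak t)$-linear endomorphism of $M/M\mathfrak u$. This must be multiplication by $\gamma(a)$, so $\gamma|_A$ is multiplicative.

We have $R_0\subset\operatorname{gr}A\subset R$. Proposition 4 now gives both injectivity and finiteness.

The group $N_\chi$ acts trivially on $\operatorname{gr}A$, so it acts unipotently on each filtration step. Its orbits in $A$ are finite, since it fixes $Z$ and $A$ is a domain integral over the image of $Z$. Hence it acts trivially. ∎

Consider a holomorphic family $(\mathfrak h_s,\chi_s)$ of subalgebras of constant dimension with characters, parametrized by a complex manifold $S$. The images of $U_k$ in $U/\mathfrak h_s^{\chi_s}U$ form a vector bundle $\mathcal M_k$, which is a quotient of $\mathcal O_S\otimes U_k$. By PBW it is locally trivialized by the ordered monomials of degree at most $k$ in a basis of a common complement to the $\mathfrak h_s$. If $\mathcal Q$ is the bundle with fibres $\mathfrak g/\mathfrak h_s$, there are exact sequences
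$$0\to\mathcal M_{k-1}\to\mathcal M_k\to S^k\mathcal Q\to0.\tag{2}$$
Put $\mathcal M=\bigcup\mathcal M_k$. The same construction applies to algebraic families on smooth varieties.

Suppose that, on the complement $S_0$ of a nowhere dense analytic subset, every pair $(\mathfrak h_s,\chi_s)$ has the form $g(\mathfrak h,\chi)$ with $g\in G$. For $a\in A$ of order at most $k$, set $a(s)=\operatorname{Ad}(g)a$. This is well defined by Lemma 5. Local sections of $G\to G/N_\chi$ show that it is a holomorphic section of $\mathcal M_k|_{S_0}$.

**Lemma 6.** *The section $a(s)$ extends holomorphically to $S$. For an algebraic family with $S_0$ Zariski open, the extension is regular.*

*Proof.* By Riemann's extension theorem it suffices to prove local boundedness. By Lemma 5 there is a relation $a^d+z_1a^{d-1}+\dots+z_d=0$ with $z_i\in Z$.

Near $s_\infty\in S$, represent $a(s)$ in the span $C_k\subset U$ of the ordered monomials described above. Since $G$ fixes $Z$,
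$$a(s)^d+z_1a(s)^{d-1}+\dots+z_d\in\mathfrak h_s^{\chi_s}U\qquad(s\in S_0).$$

Suppose that $s_j\to s_\infty$ and $\|a(s_j)\|\to\infty$. Passing to a subsequence, we may assume that $a(s_j)/\|a(s_j)\|$ converges to a nonzero $b\in C_k$. Divide the relation by $\|a(s_j)\|^d$ and pass to the limit in $\mathcal M_l$, for a fixed large $l$. We obtain $b^d\in\mathfrak h_{s_\infty}^{\chi_{s_\infty}}U$.

But the symbol of $b$ is nonzero in the domain $S(\mathfrak g/\mathfrak h_{s_\infty})$, and so is its $d$-th power. This is a contradiction.

In the algebraic case, a locally bounded rational section on a smooth variety is regular. ∎

## 4. A vanishing theorem

A *model* of $\mathfrak h$ is a smooth projective $G$-variety $Y$ with dense orbit $Go=G/N$, such that $go\mapsto\operatorname{Ad}(g)\mathfrak h$ extends to a morphism $y\mapsto\mathfrak h_y$ into the Grassmannian. Models exist: resolve the closure of the orbit of $\mathfrak h$ equivariantly. By continuity, $\mathfrak h_y$ is a subalgebra of $\operatorname{Lie}G_y$. Let
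$$E=\{(y,\xi):\xi\in\mathfrak h_y^\perp\}\subset Y\times\mathfrak g^*.$$
Then $H^i(E,\mathcal O)=\bigoplus_kH^i(Y,S^k\mathcal Q)$.

**Proposition 7.** *For every model $Y$, we have $H^i(Y,S^k\mathcal Q)=0$ for all $i>0$ and $k\ge0$.*

*Proof.* **Step 1: a deformation of $E$.** The character of $N$ with differential $\theta|_{\mathfrak n}$ defines a homogeneous line bundle on $G/N$. Some positive power of it extends to a $G$-linearized line bundle on $Y$. Indeed, the line bundle extends because $Y$ is smooth, a power of the extension is linearizable, and two linearizations on $G/N$ differ by a character of $G$.

The action of $\mathfrak h_y$ on the fibres, divided by the exponent, gives a regular equivariant family $\theta_y\in\mathfrak h_y^*$ with $\theta_o=\theta|_{\mathfrak h}$. Put
$$\hat E=\{(y,\xi,t)\in Y\times\mathfrak g^*\times\mathbb C:\ \xi|_{\mathfrak h_y}=t\theta_y\}.$$
This is a vector bundle on $Y$. Its fibre at $o$ is $\hat V=\mathfrak h[\theta|_{\mathfrak h}]^\perp$, and $E$ is the divisor $t=0$. In view of the sequence
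$$0\to\mathcal O_{\hat E}\xrightarrow{\,t\,}\mathcal O_{\hat E}\to\mathcal O_E\to0,$$
it suffices to prove that $H^i(\hat E,\mathcal O)=0$ for all $i>0$.

Let $\hat E\xrightarrow{p}\Sigma\to\mathfrak g^*\oplus\mathbb C$ be the Stein factorization of the projection. The variety $\Sigma$ is normal and affine. Lemma 2 for $\mathfrak h[\theta|_{\mathfrak h}]$, together with (F2), gives $\dim\Sigma\le2m+r+1$.

**Step 2: $\Sigma$ has dimension $2m+r+1$ and rational singularities.** Put
$$\hat{\mathfrak s}=\{(\xi+t\theta,t):\xi\in\mathfrak s,\ t\in\mathbb C\}\subset\hat V.$$
By (1), its elements vanish on $[\mathfrak p,\mathfrak p]$, and we have $[\mathfrak p,\mathfrak p]^\perp=(\mathfrak g^*)^L\oplus\mathfrak p^\perp$. Since $\mathfrak s\cap\mathfrak p^\perp=0$, projection along $\mathfrak p^\perp$ maps $\hat{\mathfrak s}$ isomorphically onto a subspace $\mathfrak c\subset(\mathfrak g^*)^L\oplus\mathbb C$ of dimension $r+1$. Let $\sigma:\mathfrak c\to\hat{\mathfrak s}$ be the inverse map.

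The open set $\mathfrak c^\circ\subset\mathfrak c$ of points with stabilizer $L$ contains $(\theta,1)$, so it is nonempty. As usual for semisimple elements with centralizer $L$, the action map $P_u\times\mathfrak c^\circ\to\mathfrak c^\circ+\mathfrak p^\perp$ is an isomorphism.

Consider $E'=G\times_P(\mathfrak c+\mathfrak p^\perp)$. By (1) it has dimension $2m+r+1$. Its canonical bundle is trivial, because $G\times_P\mathfrak p^\perp=T^*(G/P)$ and $P$ acts trivially on $(\mathfrak c+\mathfrak p^\perp)/\mathfrak p^\perp$. The map $E'\to\mathfrak g^*\oplus\mathbb C$ is proper, and it has finite fibres on the dense open subset $G/L\times\mathfrak c^\circ$. So $E'\to\operatorname{Spec}\mathbb C[E']$ is a resolution, and $\mathbb C[E']$ has rational singularities by (F4).

For $c\in\mathfrak c^\circ$, write $\sigma(c)=v(c)c$ with $v(c)\in P_u$. The point $v(c)^{-1}p(o,\sigma(c))$ lies in the finite fibre of $\Sigma$ over $c$, so the connected group $L$ fixes it. We thus get a morphism over $\mathfrak g^*\oplus\mathbb C$,
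$$G/L\times\mathfrak c^\circ\to\Sigma,\qquad(gL,c)\mapsto g\,v(c)^{-1}p(o,\sigma(c)).$$
It has finite fibres. By the bound in Step 1, it is dominant and $\dim\Sigma=2m+r+1$.

Now $\mathbb C[\Sigma]$ embeds in $\mathbb C(E')$, and it lies in $\mathbb C[E']$ by integrality. This is a finite extension of normal domains, so the normalized trace splits it. By (F4), $\Sigma$ has rational singularities.

**Step 3: the general fibre.** Let $e\in\hat E$ be general, and let $F=p^{-1}(p(e))$. This variety is smooth, connected and projective. By Lemma 2, the space $\mathfrak h\xi$ has codimension $r+1$ in $\hat V$ for general $\xi\in\hat V$. So $Ge$ has codimension at most $r+1$ in $\hat E$. Also $\dim Gp(e)=2m$. Hence
$$\dim G_{p(e)}e\ge\dim\hat E-(r+1)-2m=\dim F.$$
Thus a connected linear algebraic group has a dense orbit on $F$. It follows that $F$ is unirational, so $H^i(F,\mathcal O)=0$ for $i>0$. Since $\Sigma$ is affine, (F5) finishes the proof. ∎

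## 5. Proof of Theorem B

### The case $\chi=0$

Take a model $Y$ with the family $(\mathfrak h_y,0)$. Proposition 7 and (2) give
$$H^1(Y,\mathcal M_k)=0\ \text{ for all }k,\qquad\text{hence}\qquad H^1(Y,\mathcal M)=0.\tag{3}$$

Let $f\in R$ be homogeneous of degree $k$. By Proposition 4 it is $N$-invariant, so it defines a $G$-invariant function on the open set $G\times_NV\subset E$. This function is integral over $\mathbb C[\mathfrak g^*]$, so it is regular on the smooth variety $E$. It is therefore an invariant section of $S^k\mathcal Q$.

By (2), (3) and complete reducibility, this section lifts to an invariant section of $\mathcal M_k$. The value of the lift at $o$ is $N$-invariant, so it is an element of $A$ with symbol $f$. Thus $\operatorname{gr}A=R$.

By Proposition 4 and Chevalley's theorem, $R$ is a polynomial ring on homogeneous generators. Lifting these generators shows that the commutative algebra $A$ is a polynomial ring. In particular it is normal. Lemma 3 for the dot action gives $\gamma(A)=\mathbb C[\mathfrak a^*]^\Gamma$.

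The finite affine group $\Gamma$ has a fixed point, so a translation conjugates it to its linear part. Passing to associated graded algebras shows that this linear part is $W_{\mathfrak h}$. Hence $\Gamma$ is generated by reflections.

### Arbitrary $\chi$

Put $\tilde{\mathfrak h}=\mathfrak h[\chi]\subset\tilde{\mathfrak g}=\mathfrak g\oplus\mathbb Cz$ and $\tilde A=A(\tilde{\mathfrak h},0)$. Setting $z=1$ defines a homomorphism
$$\tilde A\to A(\mathfrak h,\chi).\tag{4}$$
We claim that it is surjective.

Choose a model $Y$ of $\tilde{\mathfrak h}$, with sheaves $\tilde{\mathcal Q}$ and $\tilde{\mathcal M}$. Its open orbit is $G/N_\chi$. The element $z$ defines an invariant section of $\tilde{\mathcal Q}$ that is nonzero on the open orbit. After blowing up its zero scheme and resolving, we may assume that this zero scheme is a Cartier divisor, possibly empty. Let $j:Y^\flat\hookrightarrow Y$ be its complement.

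For $y\in Y^\flat$ we have $z\notin\tilde{\mathfrak h}_y$. So $\tilde{\mathfrak h}_y=\mathfrak h_y[\chi_y]$ for a regular family $(\mathfrak h_y,\chi_y)$ on $Y^\flat$. Let $\mathcal M^\flat$ be the sheaf attached to this family in §3.

Multiplication by $z-1$ is injective on the fibres of $\tilde{\mathcal M}$ over $Y^\flat$, as one sees from symbols. It is therefore injective on $\tilde{\mathcal M}$, and we have an exact sequence
$$0\to\tilde{\mathcal M}\xrightarrow{z-1}\tilde{\mathcal M}\to\mathcal C\to0,\qquad\mathcal C|_{Y^\flat}=\mathcal M^\flat.$$

Let $f$ be a local equation of the divisor. Locally $z=f\zeta+\eta$, where $\zeta$ is a section of $\mathcal O\otimes\tilde{\mathfrak g}$ and $\eta$ is a section of the subbundle $(\tilde{\mathfrak h}_y)$. Hence $z\tilde{\mathcal M}\subset f\tilde{\mathcal M}$. Since $\tilde{\mathcal M}$ is torsion-free, $z/f$ is a well-defined endomorphism of it. This endomorphism commutes with $z$ and induces an inverse of $f$ on $\mathcal C$. Therefore $\mathcal C=j_*\mathcal M^\flat$.

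By (3) and complete reducibility, the map
$$H^0(Y,\tilde{\mathcal M})^G\to H^0(Y^\flat,\mathcal M^\flat)^G$$
is surjective. By Lemma 6, every element of $A(\mathfrak h,\chi)$ is the value at $o$ of a section on the right. Evaluating a lift at $o$ proves that (4) is surjective.

By the first case, $\tilde A\cong\mathbb C[\tilde{\mathfrak a}^*]^{\tilde\Gamma}$, where the reflection group $\tilde\Gamma$ is induced by elements of $W$. In particular $\tilde\Gamma$ fixes the function $z$. The hyperplane $z=1$ in $\tilde{\mathfrak a}^*$ is $\mathfrak a_\chi^*$. Under the maps $\gamma$, the homomorphism (4) becomes restriction to this hyperplane.

Let $\Gamma$ be the group induced by $\tilde\Gamma$ on $\mathfrak a_\chi^*$. By averaging, restriction maps the $\tilde\Gamma$-invariants onto $\mathbb C[\mathfrak a_\chi^*]^\Gamma$. A reflection fixing $z$ restricts to a reflection of the hyperplane, so $\Gamma$ is generated by reflections. Since $\gamma$ is injective by Lemma 5, the theorem follows. ∎

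## 6. Proof of Theorem A

Let $\tau$ denote the action of $U$ on sections of $\mathcal L$. Let $X_0\subset X_{\rm reg}$ be the set where $\mathfrak g$ spans the tangent space. It is the complement of a proper analytic subset of $X_{\rm reg}$, so it is connected and dense.

Each $s\in X_0$ has an isotropy pair $(\mathfrak h_s,\chi_s)$. The infinitesimal action on $\mathcal L$ integrates to a local $G$-action, which is locally transitive on $X_0$. Hence all these pairs are conjugate to $(\mathfrak h,\chi)$.

**Part 1.** Send $u\in U$ to the map $\varphi\mapsto(\tau(u)\varphi)(x)$. This identifies $M=U/\mathfrak h^\chi U$ with the space of linear maps from germs of sections at $x$ to the fibre at $x$ that depend only on a finite jet. Indeed, the associated graded map is the isomorphism $S(\mathfrak g/\mathfrak h)\to S(T_xX)$.

So an invariant operator $D$ determines $a_D\in M$ by
$$(D\varphi)(x)=(\tau(a_D)\varphi)(x).$$
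For $\eta\in\mathfrak h$ we have $(D\tau(\eta)\varphi)(x)=\chi(\eta)(D\varphi)(x)$, which says that $a_D\in A$. If $D'$ is also invariant, then, using representatives in $U$,
$$(DD'\varphi)(x)=(D'\tau(a_D)\varphi)(x)=(\tau(a_{D'}a_D)\varphi)(x).$$

If $a_D=0$, then $(\tau(u)D\varphi)(x)=(D\tau(u)\varphi)(x)=0$ for all $u\in U$. So $D\varphi$ has zero Taylor series for every germ $\varphi$. Thus $D$ vanishes near $x$, and hence on the irreducible reduced space $X$.

Since $A$ is commutative, $D\mapsto a_D$ is an embedding of $Z$-algebras $\mathcal D(X,\mathcal L)^{\mathfrak g}\hookrightarrow A$. Part 1 now follows from Lemma 5.

**Part 2.** By Theorem B it suffices to show that this embedding is onto.

Locally on $X_{\rm reg}$, the Plücker coordinates of $\mathfrak h_s$ are minors of the coefficient matrix of the vector fields. Cancelling common factors extends $s\mapsto\mathfrak h_s$ holomorphically to an open set $X_1\subset X_{\rm reg}$ whose complement is analytic of codimension at least two. By continuity, the fields in $\mathfrak h_s$ still vanish at $s$. Their action on the fibre of $\mathcal L$ extends $\chi_s$ holomorphically to $X_1$.

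Let $a\in A$ have order $k$. Lemma 6 gives a holomorphic section $a(s)$ of $\mathcal M_k$ on $X_1$. Lift it locally to $\sum f_i\otimes u_i\in\mathcal O\otimes U_k$, and put
$$D=\sum f_i\,\tau(u_i).$$
The value $(D\varphi)(s)=(\tau(a(s))\varphi)(s)$ does not depend on the lift. So $D$ is a holomorphic differential operator on $X_1$, and $a_D=a$. On $X_0$ the local action satisfies $a(gs)=\operatorname{Ad}(g)a(s)$, so $D$ is invariant there.

Operators of order at most $k$ form the sheaf $\mathcal Hom(\mathcal P^k(\mathcal L),\mathcal L)$, where $\mathcal P^k(\mathcal L)$ is the coherent sheaf of principal parts. On a normal space, holomorphic functions extend across analytic subsets of codimension at least two, and hence so do sections of this sheaf. Thus $D$ extends first to $X_{\rm reg}$ and then to $X$. The extension is invariant because $X_0$ is dense.

**Part 3.** A nonempty connected open set $\Omega\subset X$ is normal and irreducible. Condition (a) holds at a dense set of points, so we may take $x\in\Omega$. Evaluation at $x$ then identifies the algebras of both $X$ and $\Omega$ with $A(\mathfrak h,\chi)$. ∎

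**Example.** Let $X=SL_2(\mathbb C)/\left(\begin{smallmatrix}1&\mathbb Z\\0&1\end{smallmatrix}\right)$. The group $\mathbb C/\mathbb Z\cong\mathbb C^*$ acts on the right, and $X$ is spherical for $K=SU(2)\times S^1$. With $z$ suitably normalized, $\mathfrak h=\mathbb C(e-z)$, where $e\in\mathfrak{sl}_2$ is nilpotent. This subalgebra is not algebraic, so $X$ is nowhere locally isomorphic to an algebraic $K^{\mathbb C}$-variety.

Here $R\cong S(\mathfrak{sl}_2)^e$. So $\mathcal D(X)^K$ is freely generated by $z$ and the Casimir operator, and $|\Gamma|=2$.

The group $\Gamma$ also depends on the character. For $\mathfrak h=\mathbb Ce\subset\mathfrak{sl}_2$, it is trivial when $\chi=0$, and by (4) it has order two when $\chi\ne0$.

## 7. Proof of Theorem C

The construction is modelled on Nagata's groups [Na].

Let $\ell_1,\dots,\ell_{25}\in(\mathbb C^3)^*$ be the vectors $(\mu,\nu,1)$ with $\mu,\nu\in\{1,\dots,5\}$. Their classes in $\mathbb P^2$ are the transversal base points of a pencil of quintics. By Bertini's theorem the general member of this pencil is smooth, hence irreducible.

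View $\mathbb C^{25}$ as the upper unitriangular subgroup of $SL_2^{25}$, and set
$$J=\Big\{u\in\mathbb C^{25}:\sum u_i\ell_i=0\Big\},\qquad X=SL_2^{25}/J.$$
Let $t\in\mathbb C^*$ act by right multiplication by $\operatorname{diag}(t,t^{-1})$ in every factor. The variety $X$ is quasi-affine because $J$ is unipotent. It is not spherical, since $\dim X=53>51=\dim B$.

By means of the trace form, the cotangent space at the base point is
$$V=\left\{\begin{pmatrix}a_i&b_i\\ \ell_i(w)&-a_i\end{pmatrix}_{1\le i\le25}:\ a,b\in\mathbb C^{25},\ w\in\mathbb C^3\right\}.$$
The isotropy group $H\cong J\rtimes\mathbb C^*$ acts on $V$ by conjugation. Up to scalars, the symbols of the standard generators of $Z$ are the algebraically independent functions
$$\Delta_i=a_i^2+b_i\ell_i(w),\qquad\varepsilon=\sum a_i.$$

By homogeneity we may assume that $\Omega$ contains the base point. The symbol of an invariant operator on $\Omega$ is determined by its restriction to $V$, which is $H$-invariant. By induction on the order, it suffices to prove
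$$\mathbb C[V]^H=\mathbb C[\Delta_1,\dots,\Delta_{25},\varepsilon].\tag{5}$$

**Reduction to $\Delta=0$.** Let $V_0\subset V$ be defined by the ideal $I=(\Delta_1,\dots,\Delta_{25})$. Every fibre of $w:V_0\to\mathbb C^3$ has dimension $25$, while every component of $V_0$ has dimension at least $28$. Over the set where all $\ell_i(w)\ne0$, the scheme $V_0$ is smooth and irreducible. Hence $V_0$ is a reduced irreducible complete intersection.

It follows that $I^q/I^{q+1}$ is free over $\mathbb C[V_0]$ on the monomials of degree $q$ in the $\Delta_i$. Suppose we know that $\mathbb C[V_0]^H=\mathbb C[\varepsilon]$. Then a homogeneous invariant in $I^q$ agrees modulo $I^{q+1}$ with a polynomial in the $\Delta_i$ and $\varepsilon$ of the same degree. Iterating until $2q$ exceeds that degree proves (5).

**Invariants on $V_0$.** The formulas $a_i=u_i\ell_i(w)$ and $b_i=-u_i^2\ell_i(w)$ define a dominant map $\mathbb C^3\times\mathbb C^{25}\to V_0$. In these coordinates $J$ translates $u$, and $\mathbb C^*$ scales $w$ and $u$ with opposite weights. So an invariant of degree $k$ on $V_0$ pulls back to a polynomial $F(w,p)$ of bidegree $(k,k)$, where $p=\sum u_i\ell_i$. The function $\varepsilon$ pulls back to $p(w)$.

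Fix $i$, and choose dual coordinates $(w_1,w_2,w_3)$ and $(p_1,p_2,p_3)$ with $w_1=\ell_i(w)$. The path
$$(s^2w_1,w_2,w_3;\ s^{-1}p_1,p_2,p_3)$$
can be realized with $u_i=O(s^{-1})$ and all other $u_j$ fixed. Its image in $V_0$ stays bounded as $s\to0$, so $F$ is bounded along it. Therefore:

$(*)$ *for each $i$, the exponents $\alpha$ of $p_1$ and $\beta$ of $w_1$ in any monomial of $F$ satisfy $\alpha\le2\beta$.*

We claim that any $F$ of bidegree $(k,k)$ satisfying $(*)$ is a constant multiple of $p(w)^k$. This is clear for $k=0$, so let $k>0$.

For $v\in(\mathbb C^3)^*$, let $p\times v\in\mathbb C^3$ be the cross product, and put $f_v(p)=F(p\times v,p)$. This is a form of degree $2k$. The functions $p_2$, $p_3$ and $\ell_i(p\times v)$ all vanish at $p=\ell_i$. By $(*)$, each monomial of $F$ thus contributes a term vanishing there to order at least
$$k-\alpha+\beta\ge k-\alpha/2\ge k/2.$$
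Since $25\cdot k/2>5\cdot2k$, Bézout's theorem shows that every irreducible quintic of the pencil divides $f_v$. Hence $f_v=0$ for all $v$.

For $p\ne0$, the vectors $p\times v$ fill out $\ker p$. So $F$ is divisible by $p(w)$. The quotient again satisfies $(*)$, because $p(w)$ has order exactly zero in $s$ under the substitution above. The claim follows by induction on $k$.

Thus $\mathbb C[V_0]^H=\mathbb C[\varepsilon]$, which proves (5) and the theorem. ∎

Any normal affine $G$-variety containing $X$ as a dense orbit also has $Z$ as its algebra of invariant operators. So the converse in [AH, Theorem 3(ii)] fails even for normal Stein spaces with an open $G$-orbit.
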